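# Which abelian fundamental groups allow maximal topological complexity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Vandembroucq gave sufficient conditions on an abelian group $G$ which force $\mathrm{TC}(M)<2n$ for every closed $n$-manifold $M$ with fundamental group $G$. We find the necessary and sufficient condition, for every finitely generated abelian group and every $n\ge4$. We solve the same problem for every sequential invariant $\mathrm{TC}_s$ of orientable manifolds, and for $\mathrm{TC}$ of finite complexes. For non-orientable manifolds we show that maximality of $\mathrm{TC}_s$ is detected modulo 2.

## 1. Introduction

We use the reduced sequential topological complexity $\mathrm{TC}_s$, $s\ge2$, and write $\mathrm{TC}=\mathrm{TC}_2$. An $n$-dimensional complex $X$ satisfies $\mathrm{TC}_s(X)\le sn$. Manifolds are closed and connected, and complexes are finite and connected. Throughout,
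$$G=\mathbb Z^r\times\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_d},\qquad 2\le q_1\mid q_2\mid\dots\mid q_d,\qquad e=\#\{k:q_k\ge3\}.$$

### Previous results

Costa and Farber [CF] proved that an $n$-complex with fundamental group $\mathbb Z_2$ has $\mathrm{TC}<2n$. They proved the same for $\mathbb Z_3$ when $n$ is odd or $n/2$ has a ternary digit 2.

Cohen and Vandembroucq [CV] proved $\mathrm{TC}(M)<2n$ for non-orientable $n$-manifolds with abelian fundamental group. For orientable manifolds they proved it for the following groups, where $p$ is prime:

- $\mathbb Z^r\times(\mathbb Z_2)^t$, $t\ge0$, with $n$ odd or $r<2n$;
- $\mathbb Z^r\times\mathbb Z_{p^a}$, with $r<n$, or with $r=n$ even;
- $\mathbb Z^r\times\mathbb Z_{p^a}\times\mathbb Z_{p^b}$ with $r\le1$, and $\mathbb Z_{p^a}\times\mathbb Z_{p^b}\times\mathbb Z_{p^c}$.

They noted that different primes can be combined, and gave limiting examples for particular groups and dimensions.

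Cadavid-Aguilar, Cohen, González, Hughes and Vandembroucq [CCGHV] proved $\mathrm{TC}_s(M)<sn$ for orientable $M$ when $d=0$ and $(s-1)r<sn$, and when $d=1$ and $r<n$. For non-orientable $M$ they proved it when $G=\mathbb Z_2$, $n=2^k-2\ge6$, and $s\le n$ is even.

### New results

**Theorem A.** *Let $n\ge4$. There is an $n$-manifold $M$ with $\pi_1(M)\cong G$ and $\mathrm{TC}(M)=2n$ if and only if one of the following holds:*

1. *$e=0$, $n$ is even and $r\ge2n$;*
2. *$e=1$ and $r\ge4\lfloor n/4\rfloor+3$;*
3. *$e\ge2$ and $r+e\ge4$.*

*The same conditions characterize the existence of an $n$-manifold with $H_1(M)\cong G$ and $\operatorname{cat}((M\times M)/\Delta M)=2n$. In both statements, the conditions are necessary for all $n\ge2$.*

For example, $\mathrm{TC}$ is never maximal for the groups $(\mathbb Z_4)^3\times(\mathbb Z_2)^t$ and $\mathbb Z\times\mathbb Z_4\times\mathbb Z_8\times(\mathbb Z_2)^t$, $t\geq 1$. It is not maximal for $\mathbb Z^{n+2}\times\mathbb Z_3$ when $4\mid n$. None of these cases is covered by [CV].

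For $s\ge3$ put
$$m_0=2\Big\lceil\frac n{2s-2}\Big\rceil,\qquad \rho_s(n)=n+m_0+\varepsilon .$$
Here $\varepsilon=1$ if $n$ is odd and either $n<2s-2$ or $(2s-2)\mid(n+1)$. Otherwise $\varepsilon=0$.

**Theorem B.** *Let $n\ge4$ and $s\ge3$. There is an orientable $n$-manifold $M$ with $\pi_1(M)\cong G$ and $\mathrm{TC}_s(M)=sn$ if and only if one of the following holds:*

1. *$d=0$ and $r\ge\rho_s(n)$;*
2. *$d=1$ and $r\ge\max(n,5)$;*
3. *$d\ge2$, and either $n$ is odd or $r+d\ge4$;*
4. *$(r,d)=(0,3)$, $n$ is even and $(n,s)\ne(4,3)$;*
5. *$(r,d)=(1,2)$, $n\ge6$ is even and $(n,s,q_1)\ne(6,3,3)$.*

For $s=3$ and $n=5,6,7$, the least rank in (1) is $9,10,12$, while [CCGHV] gives the lower bounds $8,9,11$. By (5), a closed orientable 6-manifold with $\mathrm{TC}_3=18$ can have fundamental group $\mathbb Z\times(\mathbb Z_q)^2$ for every $q\ge2$ except $q=3$.

The next result extends the Costa–Farber theorem to all finitely generated abelian groups.

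**Theorem C.** *Let $n\ge2$ and $N=\max(0,n-\lceil r/2\rceil)$. There is an $n$-complex $X$ with $\pi_1(X)\cong G$ and $\mathrm{TC}(X)=2n$ if and only if one of the following holds:*

1. *$d=0$ and $r\ge2n$;*
2. *$d=1$ and $N=h+h'$ for some integers $0\le h,h'\le n/2$ with $q_1\nmid\binom Nh$;*
3. *$d\ge2$.*

For non-orientable manifolds and $s\ge3$ we do not list the groups. We give instead an exact criterion for each manifold. Put $Q=G^s/\Delta G$, where $\Delta G$ is the diagonal subgroup. For $\pi_1(X)=G$, let $f:X^s\to BQ$ induce the quotient map $\chi:G^s\to Q$.

**Theorem D.** *Let $M$ be a non-orientable $n$-manifold with $\pi_1(M)=G$, and let $s\ge2$. Then $\mathrm{TC}_s(M)=sn$ if and only if $f^*$ is nonzero on $H^{sn}(Q;\mathbb F_2)$. In particular:*

1. *If $G$ has no element of order 4, then $\mathrm{TC}_s(M)=sn$ if and only if the $s$-th mod 2 zero-divisor cup length of $M$ is $sn$.*
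2. *If $G=\mathbb Z_2$, then $\mathrm{TC}_s(M)=sn$ if and only if $w_1(M)^n\ne0$ and $n=a_1+\dots+a_{s-1}$ with all $a_i\ge0$ and all $\binom{n+a_i}{n}$ odd.*

Thus Davis's cup-length computation [Da] accounts for every even-dimensional real projective space with maximal $\mathrm{TC}_s$. If $n=2^k-2$, the condition in (2) forces $a_i\le1$. So $\mathrm{TC}_s(M)<sn$ for all $s\le n$, which removes the parity restriction in [CCGHV].

The reduction to group homology, the Pontryagin chain algebra and the use of surgery follow [Dr], [CV] and [CCGHV]. The main new work, in §§4–6, is to decide exactly when the resulting homology operation vanishes identically.

## 2. Reduction to group homology

For $c\in H_n(G;R)$, with $R=\mathbb Z$ or $\mathbb Z_q$, define
$$\Phi_s(c)=\chi_*(c\times\dots\times c)\in H_{sn}(Q;R).$$
This is natural in $G$ and in $R$. In particular, if $\Phi_s$ is nonzero in degree $n$ for a direct factor of $G$, it is nonzero for $G$.

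Let $I\subset\mathbb Z[Q]$ be the augmentation ideal. The Berstein–Schwarz class $\mathfrak b\in H^1(Q;I)$ is the image of $1\in H^0(Q;\mathbb Z)$ under the connecting homomorphism. We use the following known criterion for an $n$-complex $X$ with $n\ge2$ and $\pi_1(X)=G$:
$$\mathrm{TC}_s(X)=sn\iff f^*\mathfrak b^{sn}\ne0\ \text{ in }H^{sn}(X^s;I^{\otimes sn}).\tag{2.1}$$
It is due to [CF] for $s=2$ and to [EFMO] in general. Their canonical class is identified with $f^*\mathfrak b$ in [CCGHV, §2].

Parts (a) and (b) of the next proposition are in [CCGHV, §2]. We prove them together with (c).

**Proposition 1.** *Let $X$ be an $n$-complex and $M$ an $n$-manifold, both with fundamental group $G$, where $n\ge2$. Let $\gamma:M\to BG$ be a classifying map.*

*(a) If $f_*:H_{sn}(X^s;L)\to H_{sn}(Q;L)$ is nonzero for some $Q$-module $L$, then $\mathrm{TC}_s(X)=sn$.*

*(b) If $M$ is orientable, then $\mathrm{TC}_s(M)=sn$ if and only if $\Phi_s(\gamma_*[M])\ne0$ with integer coefficients.*

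*(c) If $M$ is non-orientable, the same equivalence holds with $\mathbb F_2$ coefficients.*

*Proof.* Up to sign, cap product with $\mathfrak b$ is the connecting homomorphism of
$$0\to I\otimes L\to\mathbb Z[Q]\otimes L\to L\to0.$$
The middle module is induced, so this homomorphism is injective in positive degrees. By iteration,
$$\mathfrak b^{sn}\cap-:H_{sn}(Q;L)\to(I^{\otimes sn}\otimes L)_Q$$
is injective. Naturality of the cap product and (2.1) give (a).

Let $O$ be the orientation module of $M^s$, and let $L=O_{\Delta G}$ be its coinvariants under the diagonal. By Poincaré duality, $f^*\mathfrak b^{sn}\neq0$ if and only if $f^*\mathfrak b^{sn}\cap[M^s]$ is nonzero in
$$(I^{\otimes sn}\otimes O)_{G^s}=(I^{\otimes sn}\otimes L)_Q.$$
By the injectivity above, this holds if and only if the image of $[M^s]$ in $H_{sn}(Q;L)$ is nonzero.

If $M$ is orientable, then $L=\mathbb Z$, which proves (b). If $M$ is non-orientable and $s$ is odd, then $L=\mathbb F_2$, and (c) follows.

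Suppose $M$ is non-orientable and $s$ is even. Then $L$ is infinite cyclic and some element of $Q$ acts on it by $-1$. This element is central, so it induces the identity of $H_*(Q;L)$ [Br, III.8]. Hence $2H_*(Q;L)=0$. By the Bockstein sequence, $H_*(Q;L)\to H_*(Q;\mathbb F_2)$ is injective. This completes (c). ∎

**Lemma 2.** *Let $p$ be prime and $c\in H_n(G;\mathbb F_p)$. If $\Phi_s(c)\ne0$, then $\Phi_{s+1}(c)\ne0$.*

*Proof.* Choose $\phi\in H^{sn}(Q;\mathbb F_p)$ nonzero on $\Phi_s(c)$, and $\psi\in H^n(G;\mathbb F_p)$ nonzero on $c$. The homomorphism
$$G^{s+1}\to Q\times G,\qquad(g_1,\dots,g_{s+1})\mapsto(\chi(g_1,\dots,g_s),\,g_{s+1}g_s^{-1})$$
kills the diagonal. It pulls $\phi\times\psi$ back to $\chi^*\phi\times\psi$ plus Künneth terms whose last factor has degree less than $n$. This pullback is nonzero on $c^{\times(s+1)}$. ∎

## 3. The chain model

Let
$$K(G)=\Lambda(x_1,\dots,x_r,u_1,\dots,u_d)\otimes\Gamma(y_1,\dots,y_d),$$
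where $|x_k|=|u_k|=1$, $|y_k|=2$, and $\Gamma$ is the integral divided power algebra. We write $y^{(h)}=y^h/h!$. The differential is
$$\partial x_k=\partial u_k=0,\qquad \partial y_k^{(h)}=q_ku_ky_k^{(h-1)}.$$
Products of distinct exterior generators with some $y_1^{(h_1)}\cdots y_d^{(h_d)}$ form a basis. We call them *monomials*. The number of exterior generators in a monomial is its *exterior degree*, and $\sum h_k$ is its *$y$-degree*.

The algebra $K(G)$ computes $H_*(G)$ with its Pontryagin product [Br, V.5]. Indeed, $K(G)=P(G)\otimes_G\mathbb Z$, where $P(G)=\mathbb Z[G]\otimes K(G)$ is the tensor product of the standard multiplicative resolutions of the cyclic factors. For a factor generated by $g$, the degree-one generator $z$ has $\partial z=g-1$ in $P(G)$. If $g$ has order $q$, then $\partial y=(1+g+\dots+g^{q-1})z$.

Let $\iota_i:G\to Q$ be induced by the $i$-th inclusion into $G^s$. Identify $Q$ with $G^{s-1}$ using $\iota_1,\dots,\iota_{s-1}$, so that $\iota_s(g)=(g^{-1},\dots,g^{-1})$. Each generator $z$ of $K(G)$, of either degree, has copies $z[1],\dots,z[s-1]$ in $K(Q)$. Put
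$$z[s]=-z[1]-\dots-z[s-1].$$
For $c\in K(G)$, let $c[i]$ be obtained by the substitutions $z\mapsto z[i]$. For $i<s$, this substitution induces $\iota_i$ in homology. For $i=s$ a correction is needed, which we obtain by the usual lifting argument for divided power resolutions (compare [Ta]).

**Lemma 3.** *The homomorphism $\iota_s$ is induced by a map of differential graded algebras $\varphi:K(G)\to K(Q)$ with*
$$\varphi(x_k)=x_k[s],\qquad\varphi(u_k)=u_k[s],\qquad\varphi(y_k)=y_k[s]+\xi_k,$$
*where $\xi_k$ is an integer combination of the products $u_k[i]u_k[j]$, $i<j<s$.*

*Proof.* By taking tensor products, we may assume that $G$ is cyclic with generator $g$. Put $g_i=\iota_i(g)$. Send the degree-one generator $z$ of $P(G)$ to
$$\tilde z=-\sum_{i<s}g_1^{-1}\cdots g_i^{-1}z[i]\in P(Q).$$
Then $\partial\tilde z=g_s-1$, and $\tilde z$ reduces to $z[s]$ in $K(Q)$.

If $g$ has order $q$, then $(1+g_s+\dots+g_s^{q-1})\tilde z$ is a cycle, so it equals $\partial\tilde y$ for some $\tilde y\in P(Q)$. The element $\tilde y$ is a $\mathbb Z[Q]$-combination of the $y[i]$ and of square-zero exterior monomials. Hence $\tilde y^h/h!$ lies in the torsion-free algebra $P(Q)$. Sending $y^{(h)}$ to this element gives a multiplicative map of resolutions over $\iota_s$.

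The image of $\tilde y$ in $K(Q)$ has boundary $qz[s]$. It therefore differs from $y[s]$ by a 2-cycle. The 2-cycles of $K(Q)$ are the combinations of the $z[i]z[j]$. ∎

Since $\chi$ is the product of the $\iota_i$, for a cycle $c$ the class $\Phi_s(c)$ is represented by
$$F_s(c)=c[1]\cdots c[s-1]\,\varphi(c).$$

Call a monomial *special* if it contains $u_k$ whenever it involves $y_k$. Special monomials are cycles. We call their integer combinations *special cycles*.

We will use four observations.

**(K1)** We have $F_2(c)=c[1]c[2]$ for all $c$, since $\xi_k=0$ when $s=2$. We have $F_3(c)=c[1]c[2]c[3]$ for special $c$, since $u_k[3]\xi_k=0$ when $s=3$.

**(K2)** If $q\mid q_1$, the differentials vanish modulo $q$. A cycle which is nonzero modulo $q$ is then nonzero in both integral and mod $q$ homology. By Lemma 2, if $F_s(c)$ is nonzero modulo a prime dividing $q_1$, then $\Phi_{s'}(c)\ne0$ for all $s'\ge s$.

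**(K3)** If $c$ has a factor $z$ of degree one in $K(G)\otimes\mathbb Q$, then $F_s(c)=0$. Indeed, $F_s(c)$ is then a multiple of $z[1]\cdots z[s]=0$, and $K(Q)$ is torsion-free.

**(K4)** A cycle of positive degree has no terms of exterior degree zero. Indeed, $\partial$ raises exterior degree by one, and it is injective on the positive-degree part of $\Gamma(y_1,\dots,y_d)$. Similarly, when $d=1$, every cycle of degree $n$ has the form
$$c=a+\sum_{h\ge0}b_h\,u_1y_1^{(h)},\qquad a\in\Lambda^n(x_1,\dots,x_r),\quad b_h\in\Lambda^{n-1-2h}(x_1,\dots,x_r).\tag{3.1}$$

**Lemma 4.** *If $n\ge4$, every special cycle of degree $n$ represents $\gamma_*[M]$ for some smooth oriented $n$-manifold $M$ with fundamental group $G$.*

*Proof.* The groups $H_1(\mathbb Z)$ and $H_{2h+1}(\mathbb Z_q)$ are generated by the classes of a circle and of a lens space. So the given class is represented by a map to $BG$ from a disjoint union of products of circles and lens spaces.

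Take the connected sum of the components. Then add summands $S^1\times S^{n-1}$, mapped through $S^1$, to make the map surjective on $\pi_1$. The kernel is normally generated by finitely many elements, since $G$ is finitely presented. Represent them by disjoint embedded circles, which have trivial normal bundles by orientability. As $n\ge4$, surgery on these circles kills the kernel. The map to $BG$ extends over the trace of the surgery, so the homology class is unchanged. ∎

For orientable manifolds, Theorems A and B now reduce to two tasks. In each listed case we must find a special cycle $c$ with $\Phi_s(c)\ne0$. In every other case we must show that $\Phi_s$ vanishes on $H_n(G;\mathbb Z)$.

## 4. Proof of Theorem A

Here $s=2$, $Q=G$, and $n\ge2$. Negating all generators multiplies a monomial of degree $n$ and $y$-degree $h$ by $(-1)^{n-h}$. Write $c=c_0+c_1$, where $c_0$ has even $y$-degrees and $c_1$ has odd $y$-degrees. By (K1),
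$$F_2(c)=\begin{cases}c_0^2-c_1^2,&n\text{ even},\\ 2c_0c_1,&n\text{ odd}.\end{cases}\tag{4.1}$$
Every homogeneous element of positive degree has square zero modulo 2, because $\binom{2h}h$ is even for $h>0$. Thus $F_2(c)$ is always divisible by 2. With Proposition 1(c), this recovers the theorem of [CV] that non-orientable manifolds with group $G$ have $\mathrm{TC}<2n$.

**Factors of order 2 can be discarded.** Suppose $G=G'\times\mathbb Z_2$. The complex $K(\mathbb Z_2)$ is the direct sum of $\mathbb Z$ and shifts of $\mathbb Z\xrightarrow{2}\mathbb Z$. Multiplication by 2 is null-homotopic on the latter summands. Hence the split projection $\pi:H_*(G)\to H_*(G')$ has kernel annihilated by 2, and so it is injective on $2H_*(G)$.

For a cycle $c$, the chain $F_2(c)/2$ is a cycle, so $\Phi_2(c)\in2H_*(G)$. Therefore $\Phi_2(c)=0$ if and only if $\Phi_2(\pi c)=0$. We may thus assume that $d=e$. If $d>0$, then $q_1\ge3$, and by (K2) a cycle equal to $\pm2$ times a monomial is nonzero in homology.

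**Case $e=0$.** Here $c=c_0$, so (4.1) vanishes if $n$ is odd or $r<2n$. Otherwise take $c=x_1\cdots x_n+x_{n+1}\cdots x_{2n}$. Then $F_2(c)=2x_1\cdots x_{2n}\neq0$.

**Case $e=1$.** Put $R=4\lfloor n/4\rfloor+3$. This is the least integer $\ge n$ congruent to 3 modulo 4, and $R\le2n-1$. For $c$ as in (3.1), formula (4.1) becomes
$$F_2(c)=a^2+2\sum_{h\equiv n\ (2)}ab_h\,u_1y_1^{(h)}.$$
In this sum, $ab_h$ has degree $2(n-h)-1\equiv3\pmod4$, and this degree is at least $n$ if $b_h\ne0$. So every term, including $a^2$, vanishes if $r<R$.

If $r\ge R$, put $h=(2n-1-R)/2$, so that $h\equiv n\pmod2$. The special cycle
$$c=x_1\cdots x_n+x_{n+1}\cdots x_R\,u_1y_1^{(h)}$$
has $F_2(c)=2x_1\cdots x_Ru_1y_1^{(h)}$.

**Case $e\ge2$.** Suppose $r+e\le3$, so that exterior degrees are at most 3. If $n$ is even, every monomial of a cycle has exterior degree at least 2, by (K4). If $n$ is odd, a monomial of $c_0$ and a monomial of $c_1$ have distinct odd exterior degrees. Either way, every product in (4.1) has exterior degree at least 4, and vanishes.

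Suppose $r+e\ge4$. Choose distinct exterior generators $z,z'$ other than $u_1,u_2$, and take
$$c=\begin{cases}zu_1y_1^{(h)}+z'u_2y_2^{(h)},&n=2h+2,\\ u_1y_1^{(h)}+zz'u_2y_2^{(h-1)},&n=2h+1.\end{cases}$$
By (4.1), $F_2(c)$ is $\pm2$ times a monomial. This proves the assertion about $\mathrm{TC}$.

Finally, let $M$ have arbitrary fundamental group, with $H_1(M)=G$. By [CV], $\operatorname{cat}((M\times M)/\Delta M)<2n$ if $M$ is non-orientable. For orientable $M$, Dranishnikov's criterion ([Dr], as stated in [CV, §2.3]) says that this category equals $2n$ exactly when $\Phi_2$ is nonzero on the image of $[M]$ in $H_n(G)$. The computation above and Lemma 4 therefore prove the second assertion. ∎

## 5. Proof of Theorem B for $G=\mathbb Z^r$

All cycles are special and all homology groups are torsion-free, so we may work over $\mathbb Q$. By naturality, it suffices to prove vanishing for $r=\rho_s(n)-1$ and non-vanishing for $r=\rho_s(n)$.

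Write $H=H^*(G;\mathbb Q)=\Lambda(\theta_1,\dots,\theta_r)$, and let $\int:H\to\mathbb Q$ take the coefficient of $\theta_1\cdots\theta_r$. Put $m=r-n$. Classes $c\in H_n(G;\mathbb Q)$ correspond bijectively to forms $\alpha\in H^m$ by $\langle\phi,c\rangle=\int\phi\alpha$.

Let $\partial_k$ be the odd derivation $\partial/\partial\theta_k$. For a set $J$ of variables, let $\theta_J$ be their product and $\partial_J$ the composite of the corresponding derivations.

**Lemma 5.** *We have $\Phi_s(c)\ne0$ if and only if*
$$\int(\partial_{J_1}\alpha)\cdots(\partial_{J_s}\alpha)\ne0\tag{5.1}$$
*for some sets $J_1,\dots,J_s$, possibly empty.*

*Proof.* Write $H^{\otimes s}=\Lambda(\theta_{k,i})$, where $1\le i\le s$. The image $S$ of $\chi^*$ is the exterior algebra on the differences $\theta_{k,i}-\theta_{k,s}$, $i<s$. Thus $\Phi_s(c)\ne0$ exactly when $\phi\cdot\alpha^{\otimes s}$ has nonzero top component for some $\phi\in S$.

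Use the differences and the $\theta_{k,s}$ as generators of $H^{\otimes s}$. In these coordinates, differentiation with respect to $\theta_{k,s}$ is the operator $D_k=\sum_i\partial/\partial\theta_{k,i}$. Hence
$$T=D_1\cdots D_r(\alpha^{\otimes s})\in S$$
is, up to sign, the coefficient of $\theta_{1,s}\cdots\theta_{r,s}$ in $\alpha^{\otimes s}$. The product pairing on $S$ is nondegenerate, so $\Phi_s(c)\ne0$ if and only if $T\ne0$.

Now $T\ne0$ if and only if some iterated derivative of $T$ in the original variables has nonzero constant term. These derivatives are
$$\pm D_1\cdots D_r(\partial_{J_1}\alpha\otimes\dots\otimes\partial_{J_s}\alpha).$$
The multiplication $\mu:H^{\otimes s}\to H$ preserves constant terms and satisfies $\mu D_k=\partial_k\mu$. So these constant terms are, up to sign, the integrals (5.1). ∎

By degree, (5.1) requires
$$\sum_i|J_i|=\delta,\qquad\text{where}\quad\delta=sm-r=(s-1)m-n.$$

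### Vanishing for $r=\rho_s(n)-1$

If $\varepsilon=0$, then $m=m_0-1$ is odd, so $\alpha^2=0$. Since $n>(s-1)(m_0-2)$, we have $\delta<s-1$. At least two of the $J_i$ must be empty, so (5.1) fails.

If $\varepsilon=1$, then $m=m_0$ is even, and there are two cases.

- If $(2s-2)\mid(n+1)$, then $\delta=1$. The only integrals are $\int\alpha^{s-1}\partial_k\alpha=\frac1s\int\partial_k(\alpha^s)=0$.
- If $n<2s-2$, then $m=2$ and $r$ is odd. The 2-form $\alpha$ then lies in the exterior algebra of a hyperplane of $H^1$. So do all its derivatives, and (5.1) fails.

### Non-vanishing for $r=\rho_s(n)$

A nonzero form has a nonzero constant among its derivatives. It therefore suffices to obtain a nonzero top form as a product of *at most* $s$ derivatives of $\alpha$.

Below, the $b_i$, $g$ and $g_j$ ($j\geq1$) are monomials in pairwise disjoint sets of variables. Each $b_i$ has the even degree $m_0$. We put $\beta=b_1+\dots+b_t$, so that $\beta^t=t!\,b_1\cdots b_t$.

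**(i) $\varepsilon=1$.** Here $n=tm_0-1$ for some $t$ with $2\le t\le s-1$. Also $m=m_0+1$ and $r=(t+1)m_0$. Partition the variables into a single variable $\theta$, the blocks $b_1,\dots,b_t$, and a block $g$ of size $m_0-1$. Choose variables $v_1$ in $b_1$ and $v_2$ in $b_2$, and set
$$\alpha=\theta\beta+v_1v_2g.$$
Differentiating by $\theta$ gives $\beta$. Differentiating by $v_1$ and $v_2$ gives $\pm g$. The product $\alpha\beta^{t-1}g=\theta\beta^tg$ is a nonzero top form, and has $t+1\le s$ factors.

**(ii) $\varepsilon=0$, and $m_0=2$ or $\delta=0$.** If $m_0=2$, then $n$ is even and $n\le2s-2$. In both cases $r=tm_0$ with $t\le s$. Take $\alpha=\beta$ and the product $\alpha^t$.

**(iii) The remaining case.** Here $m=m_0\ge4$ and $2\le\delta\le2s-3$. Put $l=\lfloor\delta/2\rfloor$ and $t=s-l\ge2$. Take blocks $b_1,\dots,b_t$ and $g_1,\dots,g_l$. Each $g_j$ has size $m-2$, except that $g_l$ has size $m-3$ when $\delta$ is odd. These blocks are nonempty and use exactly $sm-\delta=r$ variables.

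Put $g_0=b_2$. Choose variables $v_1,\dots,v_l$ in $b_1$ with $v_j\ne v_{j-1}$ for $j\ge2$. Let $J_j$ consist of $v_j$ and one variable of $g_{j-1}$. When $\delta$ is odd, add a second variable of $g_{l-1}$ to $J_l$. Define the $m$-form
$$\alpha=\beta+\sum_{j=1}^l\theta_{J_j}g_j.$$
Apart from $\theta_{J_j}g_j$, exactly one summand of $\alpha$ contains variables of $g_{j-1}$, and that summand does not contain $v_j$. Hence $\partial_{J_j}\alpha=\pm g_j$. Finally,
$$\alpha^tg_1\cdots g_l=t!\,b_1\cdots b_t\,g_1\cdots g_l$$
is a nonzero top form with $t+l=s$ factors. This proves Theorem B for $d=0$.

## 6. Proof of Theorem B for groups with torsion

By (K2), if some monomial has coefficient $\pm1$ in $F_s(c)$, then $\Phi_{s'}(c)\ne0$ for all $s'\ge s$. We use this repeatedly.

### 6.1. Sums of two monomials

The following construction extends an example in [CCGHV, §3]. Let $c=a+b$, where $a$ and $b$ are given by the table. In the last row, $z$ and $z'$ are distinct exterior generators other than $u_1,u_2$.

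| Hypotheses | $a$ | $b$ |
|---|---|---|
| $d=1$, $n=2h+1$, $r\ge n$ | $x_1\cdots x_n$ | $u_1y_1^{(h)}$ |
| $d\ge2$, $n=2h+1$ | $u_2y_2^{(h)}$ | $u_1y_1^{(h)}$ |
| $d=1$, $n=2h+2$, $r>n$ | $x_1\cdots x_n$ | $zu_1y_1^{(h)}$, with $z=x_{n+1}$ |
| $d\ge2$, $n=2h+2$, $r+d\ge4$ | $z'u_2y_2^{(h)}$ | $zu_1y_1^{(h)}$ |

The monomials $a$ and $b$ involve disjoint sets of generators. By (K1), the part of $F_3(c)$ of degree $n$ in the copies of the generators of $b$ is
$$a[1]a[2]b[3]+a[1]b[2]a[3]+b[1]a[2]a[3].$$
Let $w=u_1[1]y_1[2]^{(h)}$ for odd $n$, and $w=z[1]u_1[2]y_1[2]^{(h)}$ for even $n$. Since $h\ge1$, the monomial $w$ occurs in neither $b[1]$ nor $b[2]$. It has coefficient $\pm1$ in $b[3]$. Thus $a[1]a[2]w$ has coefficient $\pm1$ in $F_3(c)$.

It remains to treat $d=1$ with $r<n$ or $r=n$ even, and $d\ge2$ with $r+d\le3$ and $n$ even.

### 6.2. The remaining cases with $d=1$

Write $u=u_1$ and $y=y_1$. If $r<n$, every cycle (3.1) is divisible by $u$, so $F_s(c)=0$ by (K3). This case is also in [CCGHV].

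Let $r=n=4$. Every cycle has the form $c=\sigma+b_1uy$, where $\sigma\in\Lambda^4(x_1,\dots,x_4,u)$ and $|b_1|=1$. Over $\mathbb Q$, both $\sigma$ and $b_1u$ are decomposable. If both are nonzero, their associated subspaces of $\mathbb Q^5$ have dimensions 4 and 2, so they meet nontrivially. In all cases $c$ has a factor of degree one, and $F_s(c)=0$ by (K3).

Let $r=n=2h+2\ge6$. Put $\omega=x_1\cdots x_n$ and $\tau=x_1x_2x_3x_4$, and take
$$c=\omega+x_1uy^{(h)}+x_2x_3x_4\,uy^{(h-1)}.$$
The terms of $F_3(c)$ of degree $n+4$ in the $x$-variables use each summand of $c$ once. If $\{i,j,k\}=\{1,2,3\}$, then $\omega[i]x_l[k]=-\omega[i]x_l[j]$ for every $l$. These terms therefore sum to
$$\sum_{(i,j,k)}\omega[i]\tau[j]\;u[j]u[k]\;y[j]^{(h)}y[k]^{(h-1)},$$
where the sum runs over the permutations of $(1,2,3)$. Moreover,
$$\omega[i]\tau[j]=\tau[1]\tau[2]\,(x_5\cdots x_n)[i].$$
The monomial $\tau[1]\tau[2]\,x_5[1]\,(x_6\cdots x_n)[2]$ occurs here only for $i=3$. Its coefficient in $F_3(c)$ is
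$$\pm u[1]u[2]\big(y[1]^{(h)}y[2]^{(h-1)}-y[1]^{(h-1)}y[2]^{(h)}\big).$$
So $F_3(c)$ has a coefficient $\pm1$. This completes the case $d=1$.

### 6.3. The remaining cases with $d\ge2$

Write $n=2h+2$, with $h\ge1$. Since $r+d\le3$, every monomial of a cycle of degree $n$ has exterior degree exactly 2, by (K4). If $(r,d)=(0,2)$, every such cycle is divisible by $u_1$, and $F_s(c)=0$ by (K3).

Suppose now that $r+d=3$. List the exterior generators as $z_1,z_2,z_3$, and put $\beta_1=z_2z_3$, $\beta_2=z_3z_1$, $\beta_3=z_1z_2$. Every cycle of degree $n$ has the form
$$c=\beta_1f_1+\beta_2f_2+\beta_3f_3,$$
where the $f_k\in\Gamma(y_1,\dots,y_d)$ have $y$-degree $h$. Put $D(c)=\det(f_k[i])_{1\le i,k\le3}$. Let $\Omega_s$ be the product of all $3(s-1)$ exterior generators of $K(Q)$.

**Lemma 6.** *We have*
$$F_3(c)=\pm\Omega_3D(c),\qquad z_1[4]\,F_4(c)=\pm\Omega_4D(c)f_1[4].$$

*Proof.* Both left sides already have the maximal possible exterior degree without the corrections $\xi_k$. So these corrections contribute nothing.

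For $s=3$, the product $\beta_k[1]\beta_{k'}[2]\beta_{k''}[3]$ vanishes unless $k,k',k''$ are distinct, since otherwise some $z_j$ divides all of $\beta_k,\beta_{k'},\beta_{k''}$. Also $\beta_1[1]\beta_2[2]\beta_3[3]=\pm\Omega_3$. Permuting the positions $[1],[2],[3]$ by $\sigma$ multiplies $\Omega_3$ by $\operatorname{sgn}(\sigma)^3=\operatorname{sgn}(\sigma)$. This gives the first formula.

For $s=4$ we have $z_1[4]c[4]=(z_1z_2z_3)[4]f_1[4]$. In a product containing this factor, each $z_k[3]$ may be replaced by $-z_k[1]-z_k[2]$. The exterior computation for $s=3$ then gives the second formula. ∎

**The case $(r,d)=(0,3)$.** If $h=1$ and $s=3$, then $f_k[1]+f_k[2]+f_k[3]=0$ for each $k$. So $D(c)=0$ for every cycle $c$.

For the other cases, take $z_k=u_k$ and the special cycle with
$$(f_1,f_2,f_3)=(y_2^{(h)},y_3^{(h)},y_1^{(h)}).$$
If $h\ge2$ and $s=3$, the monomial $y_2[1]^{(h)}y_3[2]^{(h)}y_1[1]y_1[2]^{(h-1)}$ has coefficient $\pm1$ in $D(c)$. If $h=1$ and $s=4$, the monomial $y_2[1]y_2[2]y_3[2]y_1[3]$ has coefficient $\pm1$ in $D(c)f_1[4]$. By Lemma 6 and (K2), this settles the case $(r,d)=(0,3)$.

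**The case $(r,d)=(1,2)$.** If $h=1$, then $c=\sigma_1y_1+\sigma_2y_2$ with $\sigma_1,\sigma_2\in\Lambda^2(\mathbb Z^3)$. Two such bivectors have a common linear factor over $\mathbb Q$. So $F_s(c)=0$ for all $s$, by (K3).

Let $h\ge2$. Take $(z_1,z_2,z_3)=(u_2,u_1,x_1)$, and let $c^*$ be the special cycle with
$$(f_1,f_2,f_3)=(y_1^{(h)},\,y_2^{(h)},\,y_1^{(h-1)}y_2).$$
Writing $Y_i=y_1[i]$ and $Z_i=y_2[i]$, we have
$$D(c^*)=\sum_{(i,j,k)}\operatorname{sgn}(i,j,k)\,Y_i^{(h)}Y_k^{(h-1)}\,Z_j^{(h)}Z_k.$$

*Suppose $h\ge3$ and $s=3$.* The coefficient of $Y_1^{(h)}Y_2^{(h-1)}$ in $Y_i^{(h)}Y_k^{(h-1)}$ is zero if $i=2$. For $(i,k)=(1,2),(1,3),(3,1),(3,2)$ it is, respectively,
$$1,\qquad(-1)^{h-1},\qquad(-1)^hh,\qquad(-1)^h.$$
Its coefficient in $(-1)^hD(c^*)$ is therefore
$$-(Z_1+Z_2)^{(h)}Z_2+Z_2^{(h)}(Z_1+Z_2)-hZ_1Z_2^{(h)}+Z_1^{(h)}Z_2.$$
Here $Z_1Z_2^{(h)}$ has coefficient $1-2h$, and $Z_1^{(h-1)}Z_2^{(2)}$ has coefficient $-2$. These integers are coprime, so $F_3(c^*)$ is nonzero modulo every prime. By (K2), $\Phi_s(c^*)\ne0$ for all $s\ge3$.

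*Suppose $h=2$ and $s=4$.* The monomial $Y_1^{(2)}Y_2^{(2)}Y_3Z_2^{(2)}Z_3$ has coefficient 1 in $D(c^*)Y_4^{(2)}$. By Lemma 6 and (K2), $\Phi_s(c^*)\ne0$ for all $s\ge4$.

*Suppose $h=2$ and $s=3$.* The homogeneous Vandermonde identity, together with $Y_3=-Y_1-Y_2$ and $Z_3=-Z_1-Z_2$, gives
$$D(c^*)=\pm\tfrac14\prod_{i<j}(Y_iZ_j-Y_jZ_i)=\pm\tfrac14(Y_1Z_2-Y_2Z_1)^3.$$
In the monomial basis this is
$$\pm\big(9Y_1^{(3)}Z_2^{(3)}-3Y_1^{(2)}Y_2Z_1Z_2^{(2)}+3Y_1Y_2^{(2)}Z_1^{(2)}Z_2-9Y_2^{(3)}Z_1^{(3)}\big).$$
If $q_1\ne3$, this is nonzero modulo $q_1$, so $\Phi_3(c^*)\ne0$ by (K2).

Finally let $q_1=3$. The elements $y_1^{(2)},y_2^{(2)},y_1y_2$ form a basis of $\Gamma(y_1,y_2)$ in $y$-degree 2. So for every cycle $c$ of degree 6, $D(c)$ is an integer multiple of $D(c^*)$, and hence is divisible by 3.

Each monomial divisible by $\Omega_3$ is, up to sign, the product of some $u_1[1]Y_1^{(i)}$ with a cycle. Since $3u_1[1]Y_1^{(i)}=\partial Y_1^{(i+1)}$, three times such a monomial is a boundary. By Lemma 6, $F_3(c)$ is a boundary. This completes the proof of Theorem B. ∎

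## 7. Proofs of Theorems C and D

*Proof of Theorem C.* For existence, let $X$ be the $n$-skeleton of a model of $BG$ with finite skeleta. Every class in $H_n(G;R)$ comes from $X$. Take $R=\mathbb Z$ if $d=0$, and $R=\mathbb Z_{q_1}$ otherwise, so that $H_*(G;R)=K(G)\otimes R$.

For monomials $a,b$ we have $\chi_*(a\times b)=\pm ab$, by Lemma 3. By Proposition 1(a), it suffices to find two monomials of degree $n$ with nonzero product over $R$.

- In case (1), use $x_1\cdots x_n$ and $x_{n+1}\cdots x_{2n}$.
- In case (2), multiply $y_1^{(h)}$ and $y_1^{(h')}$ by disjoint sets of $n-2h$ and $n-2h'$ exterior generators. This is possible because $2n-2N\le r+1$. The product is $\pm\binom Nh$ times a monomial.
- In case (3), use the monomials of degree $n$ in $K(\mathbb Z_{q_1})$ and $K(\mathbb Z_{q_2})$.

Conversely, let $X$ be any $n$-complex with fundamental group $G$. If $d=0$ and $r<2n$, then $\mathfrak b^{2n}=0$ for dimensional reasons, and (2.1) gives $\mathrm{TC}(X)<2n$.

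Suppose $d=1$ and (2) fails. Then $N\ge1$, so $2n-2N\ge r$. Let $\eta\in H^2(G;\mathbb Z)$ be the Euler class of the circle bundle associated with the character $G\to\mathbb Z_{q_1}\subset S^1$. Then $q_1\eta=0$, and the total space of the bundle is homotopy equivalent to the torus $T^{r+1}$. For every $G$-module $L$, the Gysin sequence
$$H^i(G;L)\xrightarrow{\ \eta\ }H^{i+2}(G;L)\to H^{i+2}(T^{r+1};L)$$
shows that multiplication by $\eta$ is surjective for $i\ge r$. Hence $\mathfrak b^{2n}$ is a multiple of $\eta^N$.

Let $\eta_X$ be the pullback of $\eta$ to $X$. The Euler class is additive in characters, so $f^*\eta=\eta_X\times1-1\times\eta_X$. Therefore
$$f^*\eta^N=\sum_{h+h'=N}\pm\binom Nh\,\eta_X^h\times\eta_X^{h'}.$$
A term with $h>n/2$ or $h'>n/2$ vanishes by dimension. Every other term vanishes because $q_1\mid\binom Nh$ and $N\ge1$. Thus $f^*\mathfrak b^{2n}=0$, and (2.1) gives $\mathrm{TC}(X)<2n$. ∎

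*Proof of Theorem D.* The first assertion is Proposition 1(c), dualized over $\mathbb F_2$.

If $G$ has no element of order 4, then $H^*(Q;\mathbb F_2)$ is generated in degree one. The pullback under $f$ of a degree-one class vanishes on the diagonal of $M^s$. So $\mathrm{TC}_s(M)=sn$ yields a nonzero product of $sn$ zero-divisors. The converse is the standard cup-length bound. This proves (1).

Let $G=\mathbb Z_2$, and let $t_i$ be the pullback of $w_1(M)$ from the $i$-th factor of $M^s$. The image of $f^*$ is generated by the classes $t_i+t_s$, $i<s$. In degree $sn$ it is spanned by the products
$$\prod_{i<s}(t_i+t_s)^{n+a_i},\qquad a_i\ge-n,\quad\sum_ia_i=n.$$
Since $t_i^{n+1}=0$, such a product vanishes if some $a_i<0$. Otherwise it equals
$$\prod_{i<s}\binom{n+a_i}{n}\cdot t_1^n\cdots t_s^n.$$
This proves (2). ∎
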